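\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Lp}{\mathcal{L}_p}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Computing the Spectrum of a Hypergraph by\\ Soft and Stochastic Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louis [STOC 2015] and Chan, Tang and Zhang defined a non-linear diffusion process on hypergraphs to take the place of the random walk. On a graph, the walk computes the spectrum: from a random start it finds the second eigenvalue and a sparse cut, and its rate of decay reveals the higher eigenvalues. For hypergraphs, the known approximation guarantees for the spectrum come from semidefinite programming instead.

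We show that the hypergraph diffusion cannot play this role. On $n$ nodes it can miss the second eigenvalue $\gamma_2$ by a factor $\Omega(n)$ at all times. In one example this happens from every single-node start. In another, of rank $3$, it happens from a Gaussian start.

We then show that softening the flow rule inside each hyperedge repairs the process. On every hypergraph of rank $r$, the soft diffusion from a Gaussian start approximates $\gamma_2$ within $O(\log r\log n)$. It also obeys a non-linear heat trace inequality, which determines all the higher values $\gamma_k$ up to polylogarithmic factors and a constant factor in the index. As a result, one can approximately count the values $\gamma_k$ below $\lambda$, and find a vector with small Rayleigh quotient, in $\widetilde O(1/\sqrt\lambda)$ passes over the hypergraph.

Finally, we add Brownian noise whose strength decays exponentially. The resulting process approximates $\gamma_2$ within $O(\log r)$, which is the best ratio possible in polynomial time under the Small-Set Expansion Hypothesis. It also produces $k$ orthogonal vectors with Rayleigh quotients $O(\gamma_{2k}\log r)$.
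\end{abstract}

\section{Introduction}

The spectral theory of edge expansion was carried over to hypergraphs by Louis~\cite{Louis} and by Chan, Tang and Zhang~\cite{CTZ}; see also the joint version~\cite{CLTZ}. Throughout, $H=(V,E)$ is a connected hypergraph on $n\ge2$ nodes with positive edge weights $w_e$. Its \emph{rank} is $r:=\max_e|e|$, and its \emph{size} is $\sum_e|e|$. Put $w_u:=\sum_{e\ni u}w_e$, and let $\W$ be the diagonal matrix of these node weights. The \emph{edge expansion} $\phi(S)$ is the weight of the edges cut by $S$, divided by $w(S):=\sum_{u\in S}w_u$. We write $\phi_H$ for its minimum over $0<w(S)\le w(V)/2$.

For $x\in\R^V$ and $f:=\W^{-1/2}x$, define
\[
\Delta_e(f):=\max_{u,v\in e}(f_u-f_v),\qquad Q(x):=\sum_{e\in E}w_e\Delta_e(f)^2,\qquad \Dc(x):=\frac{Q(x)}{\|x\|^2}.
\]
The \emph{discrepancy ratio} $\Dc$ is the Rayleigh quotient of the hypergraph Laplacian.

\medskip\noindent\emph{Procedural Minimizers.}
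Let $x_1$ be the unit vector along $\W^{1/2}\vec1$. For $k\ge2$, let $x_k$ be a unit vector that minimizes $\Dc$ among the vectors orthogonal to $x_1,\dots,x_{k-1}$. Put $\gamma_k:=\Dc(x_k)$, so that $0=\gamma_1<\gamma_2\le\dots\le\gamma_n$, and let
\[
N(\lambda):=|\{k\ge2:\gamma_k\le\lambda\}|.
\]
For a graph, the $\gamma_k$ are the eigenvalues of the normalized Laplacian. For a hypergraph they can depend on the choice of minimizers~\cite{CTZ}. All our results hold for every choice.

\medskip\noindent\emph{Computing via Diffusion Process.}
In the process of~\cite{Louis,CTZ}, node $u$ holds measure $w_uf_u$. Each edge $e$ moves measure at total rate $w_e\Delta_e(f)$ from its nodes of largest $f$ to its nodes of smallest $f$. We call this the \emph{exact diffusion}. It converges to equilibrium at rate at least $\gamma_2$, and a trajectory that converges slowly yields a sparse cut~\cite{CLTZ}.

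To use this in an algorithm, one has to find a slow trajectory without knowing $x_2$. On a graph with normalized Laplacian $\mathcal L$, linearity makes this easy. If $g$ is a standard Gaussian vector in $x_1^\perp$, then its eigencomponents evolve separately. So the Rayleigh quotient of $e^{-t\mathcal L}g$ tends to $\gamma_2$, which is the power method. Moreover,
\begin{equation}\label{eq:linear}
\E\|e^{-t\mathcal L}g\|^2=\sum_{k\ge2}e^{-2t\gamma_k},
\end{equation}
which is the heat trace formula. Ikeda, Miyauchi, Takai and Yoshida~\cite{IMTY} asked whether a Cheeger cut of a hypergraph can be found without first computing $\gamma_2$ and its eigenvector, and proposed the exact diffusion for this purpose.

\medskip\noindent\textbf{Issues with the Exact Diffusion.}
There are three obstacles. The first two are proved in Appendix~\ref{sec:examples}.
\begin{enumerate}
\item \textbf{Every single-node start can fail.} In Example~\ref{ex:seed}, both $\gamma_2$ and $\phi_H$ are $O(1/n)$. From any starting node, the discrepancy ratio stays at least $1$, and the only threshold cut that ever appears has expansion $1$.
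\item \textbf{A random start can fail, even at rank 3.} In Example~\ref{ex:gauss}, $\gamma_2=O(1/n)$, but the discrepancy ratio from a Gaussian start stays at least $1/2$. The maximum in $\Delta_e$ acts like dry friction: the fast components erase the slow one in finite time.
\item \textbf{The higher values are not tied to the process.} It is shown in~\cite{CTZ} that $x_3$ need not be an eigenvector of the Laplacian, even after projection.
\end{enumerate}

\subsection{Our Contributions and Results}

We let every pair of nodes in a hyperedge exchange measure, at a rate that strongly favors the pairs of nearly maximum difference. Fix
\[
p:=2\lceil\log_2r\rceil,\qquad \kappa:=4(p-1)=O(\log r).
\]
The \emph{soft diffusion} is the gradient flow obtained by replacing $\Delta_e$ with the $\ell_p$-norm of the differences inside $e$. On a graph it is the usual diffusion. We write $P_tx$ for its state at time $t$ from the start $x$, and $g$ for a standard Gaussian vector in $x_1^\perp$.

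\begin{theorem}[Soft Diffusion and Spectrum]\label{th:main}
The following hold for every hypergraph.
\begin{enumerate}
\item With probability at least $1-1/n$, for all $t\ge1/(4\kappa\gamma_2)$ we have
\[
\Dc(P_tg)=O(\gamma_2\log r\log n),
\]
and some threshold cut of $P_tg$ has expansion $O(\sqrt{\phi_H\log r\log n})$.
\item For all $t\ge0$,
\[
\sum_{k=2}^n\bigl(1-\sqrt{\kappa t\gamma_k}\bigr)_+^2\ \le\ \E\|P_tg\|^2\ \le\ \min_{2\le k\le n}\Bigl\{k-2+n\exp\Bigl(-\frac{t\gamma_k}{4\ln r}\Bigr)\Bigr\}.
\]
\item Given $\lambda\in(0,2]$, a discretization of the process uses $\mathrm{size}(H)\cdot\lambda^{-1/2}\cdot\mathrm{polylog}(2n/\lambda)$ arithmetic operations and achieves each of the following with probability at least $0.8$. It outputs an integer $\widetilde N$ with
\[
N(\lambda)\le\widetilde N\le12\,N(\Lambda),\qquad\text{where }\Lambda=O(\lambda\log^2r\log n).
\]
If $\gamma_2\le\lambda$, it outputs a non-zero $x\perp x_1$ with $\Dc(x)=O(\lambda\log r\log n)$.
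\end{enumerate}
\end{theorem}

The three statements follow from Theorems~\ref{th:power} and~\ref{th:trace} and Lemma~\ref{lem:implicit}. The second is a non-linear counterpart of~\eqref{eq:linear}. It says that one process registers the whole sequence $\{\gamma_k\}$, even though the procedural minimizers need not be its eigenvectors.

\medskip\noindent\textbf{Our Techniques.}
A non-linear flow has no eigenvector expansion. We replace it by an approximate superposition principle (Lemma~\ref{lem:super}): for \emph{all} vectors $x$ and $v$,
\begin{equation}\label{eq:super}
\|P_t(x+v)-P_tx-v\|^2\le\kappa t\,Q(v).
\end{equation}
The right side does not depend on $x$. So a slow signal $v$ survives for a time of order $1/(\kappa\Dc(v))$, however large and irregular the background is. This is the property that the exact diffusion lacks.

Inequality~\eqref{eq:super} gives the first statement and the lower bound in the second. For the upper bound, we show that the covariance of $P_tg$ is at most the identity. A large norm must then be spread over many directions, and this forces a large energy.

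\medskip\noindent\textbf{Stochastic Diffusion Process.}
Chan, Tang and Zhang~\cite{CTZ} also studied diffusion with Brownian noise, and bounded how far the noise keeps the system from equilibrium. We show that decaying noise is useful: it removes the factor $\log n$. The process below runs in a subspace $L$, with orthogonal projection $\Pi_L$, so that it can also be used for the higher values.

\begin{theorem}[Optimal Ratio by Stochastic Diffusion]\label{th:stoch}
Let $2\le j\le k\le n$, and let $L\subseteq x_1^\perp$ have codimension $j-1$ in $\R^V$. Suppose that
\[
\frac{2k}{k-j+1}\,\kappa\gamma_k\le\lambda\le1 .
\]
Let $X_0$ be a standard Gaussian vector in $L$, let $B_t$ be an independent Brownian motion in $L$, and let
\begin{equation}\label{eq:sde}
dX_t=-\Pi_L\Lp X_t\,dt+4e^{-\lambda t}\,dB_t,
\end{equation}
where $\Lp$ is the Laplacian of the soft diffusion. Then for each $t\ge\frac{n\ln(8/\lambda)}{(k-j+1)\lambda}$, with probability at least $1-(\lambda/8)^{n/4}$, we have $X_t\ne0$ and $\Dc(X_t)<2\lambda$.
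\end{theorem}

The restriction $\lambda\le1$ is harmless, because $\Dc\le2$ always. The process can be simulated in time polynomial in $\mathrm{size}(H)$ and $1/\lambda$ (Lemma~\ref{lem:euler}), and one can try powers of $2$ for $\lambda$.

With $j=k=2$ we obtain discrepancy ratio $O(\gamma_2\log r)$. Under the Small-Set Expansion Hypothesis, no polynomial-time algorithm improves this ratio by more than a constant factor~\cite{CLTZ}. For $2k\le n$, we can apply the theorem repeatedly with index $2k$, each time in the orthogonal complement of the vectors already found. This gives $k$ orthogonal vectors with discrepancy ratio $O(\gamma_{2k}\log r)$.

\medskip\noindent\emph{Limitations.}
We do not know whether the factor $\log n$ is necessary without noise. The stochastic process removes it, but runs longer by a factor of about $n$. Our bounds for $\gamma_k$ that are free of a factor $k$ lose a constant factor in the index. All our processes run on the whole hypergraph, so they are not local clustering algorithms.

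\medskip\noindent\emph{Organization of Paper.}
Section~\ref{sec:soft} treats the soft diffusion, and Section~\ref{sec:stoch} its stochastic version. Appendix~\ref{sec:discrete} discretizes both, and Appendix~\ref{sec:examples} contains the examples.

\subsection{Related Work}

\emph{Approximating the spectrum.}
Semidefinite programming approximates $\gamma_2$ within $O(\log r)$, and gives $k$ orthogonal vectors with a loss of $O(k\log r)$~\cite{Louis,CLTZ}. Louis asked whether the dependence on $k$ can be made polylogarithmic~\cite[Problem~11.2 of the arXiv version]{Louis}. Theorem~\ref{th:stoch} removes this dependence if the index is doubled. Lau, Tung and Wang~\cite{LTW1,LTW2} studied the related semidefinite programs for reweighted eigenvalues, and gave fast partitioning algorithms based on matrix multiplicative weights and flows. For $\gamma_2$ and for cuts, our ratios do not improve on these methods. What is new there is that a diffusion attains them.

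\emph{Diffusion on hypergraphs.}
Ikeda et al.~\cite{IMTY} proved that the exact diffusion has a unique solution for all time, and bounded its threshold cuts in terms of the behavior of the chosen trajectory. Ameranis et al.~\cite{ACDOT} introduced diffusions for arbitrary norms on the hyperedges, a class that contains ours. They bounded the convergence time from above, and computed resolvents in time inversely proportional to the spectral gap. Yoshida~\cite{Yoshida} solves hypergraph Laplacian systems in almost-linear time. We need a bound in the opposite direction, namely that a random start converges \emph{slowly}.

\emph{Non-linear power methods.}
Inverse power methods for non-linear Laplacians were developed by Hein and B\"uhler~\cite{HB}, and for submodular hypergraphs by Li and Milenkovic~\cite{LM}. They converge to some eigenvalue, with no guarantee that it is close to the second. The algorithm in Appendix~\ref{sec:discrete} is of the same type. We know of no earlier polylogarithmic approximation guarantee for such a method, or for a diffusion, on general hypergraphs.

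\emph{Sources of the tools.}
Replacing a maximum by an $\ell_p$-norm with logarithmic $p$ is standard, as is the smoothness of that norm~\cite{BCL}. Uniform smoothness is used for sparsifying hypergraphs and sums of norms in~\cite{JLLS}. A link between the geometry of a norm and the approximability of quadratic maximization over its unit ball was developed in~\cite{BLN}. We also use the three-point identity for Bregman divergences~\cite{CT}, a differential inequality in the style of Nash, and the spectral theory of reversible diffusions~\cite{BGL}.

\section{Preliminaries}

\noindent\textbf{Spaces.}
As in~\cite{CTZ}, a state can be written as a measure $\W f$, as a weighted vector $f$, or as a normalized vector $x=\W^{1/2}f$. We work with normalized vectors and the Euclidean inner product. Since $\Delta_e(f)^2\le2\sum_{u\in e}f_u^2$, we have $Q(x)\le2\|x\|^2$. We write $a_+:=\max\{a,0\}$.

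\medskip\noindent\textbf{Threshold Cuts.}
A threshold cut of $x$ separates $\{u:f_u>c\}$ from its complement, for some $c$. Its expansion is that of the lighter side. We use the hypergraph Cheeger inequality~\cite{Louis,CLTZ}: $\gamma_2\le2\phi_H$, and every non-zero $x\perp x_1$ has a threshold cut of expansion at most $2\sqrt{\Dc(x)}$.

\medskip\noindent\textbf{Gaussian Vectors.}
The Gaussian Poincar\'e inequality~\cite{BGL} states that $\Var F(g)\le\E\|\nabla F(g)\|^2$ for locally Lipschitz, square-integrable $F$. Also, if $Z_1,\dots,Z_m$ are centered Gaussians with variances at most $\sigma^2$, and $m\le\binom r2$, then
\begin{equation}\label{eq:max}
\E\max_iZ_i^2\le8\sigma^2\ln r .
\end{equation}
Indeed, Jensen's inequality gives $\exp(\E\max_iZ_i^2/4\sigma^2)\le\sum_i\E e^{Z_i^2/4\sigma^2}\le\sqrt2\,m\le r^2$.

\section{Defining Soft Diffusion Process and its Laplacian}\label{sec:soft}

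\subsection{Softening the Flow Rule}

For $f=\W^{-1/2}x$, define
\[
\Delta_{e,p}(f):=\Bigl(\sum_{\{u,v\}\subseteq e}|f_u-f_v|^p\Bigr)^{1/p},\qquad Q_p(x):=\sum_{e\in E}w_e\Delta_{e,p}(f)^2,\qquad \Lp:=\tfrac12\nabla Q_p .
\]
The function $Q_p$ is convex, continuously differentiable, even and homogeneous of degree $2$. It does not change when a multiple of $x_1$ is added. Hence, for all $x$ and all real $c$,
\[
\Lp(cx)=c\,\Lp x,\qquad \ip{x}{\Lp x}=Q_p(x),\qquad \Lp x\perp x_1 .
\]
The soft diffusion is $\frac{dx}{dt}=-\Lp x$. In terms of measure, an edge $e$ with $\Delta_{e,p}(f)>0$ moves measure from $u$ to $v$ at rate
\[
w_e\Bigl(\frac{|f_u-f_v|}{\Delta_{e,p}(f)}\Bigr)^{p-2}(f_u-f_v).
\]
So, as in the exact diffusion, each hyperedge acts as a weighted graph that depends on the current state. The difference is that the flow now depends continuously on the state.

We measure the non-linearity by the Bregman divergence
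\[
\B(y,x):=Q_p(y)-Q_p(x)-2\ip{\Lp x}{y-x}.
\]

\begin{lemma}[Approximation and Smoothness]\label{lem:smooth}
For all $x,v\in\R^V$,
\[
Q(x)\le Q_p(x)\le4Q(x)\qquad\text{and}\qquad0\le\B(x+v,x)\le\kappa\,Q(v).
\]
\end{lemma}

\begin{proof}
An edge has at most $r^2$ pairs, so $\Delta_e^2\le\Delta_{e,p}^2\le r^{4/p}\Delta_e^2\le4\Delta_e^2$. Convexity gives $\B\ge0$.

For the last inequality, let $F(a):=\|a\|_p^2$. At $a\ne0$, its second derivative in the direction $b$ is
\[
2(p-1)\|a\|_p^{2-p}\sum_ia_i^{p-2}b_i^2-2(p-2)\|a\|_p^{2-2p}\Bigl(\sum_ia_i^{p-1}b_i\Bigr)^2\le2(p-1)\|b\|_p^2,
\]
by H\"older's inequality. The function $F$ is continuously differentiable, and a line meets the origin at most once. Integrating twice gives
\[
F(a+b)-F(a)-\ip{\nabla F(a)}{b}\le(p-1)F(b).
\]
Apply this to the vectors of differences inside each edge, and sum with weights $w_e$. We get $\B(x+v,x)\le(p-1)Q_p(v)\le\kappa Q(v)$.
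\end{proof}

In particular, $0\le\B(x+v,x)\le2\kappa\|v\|^2$, so $\Lp$ is $2\kappa$-Lipschitz~\cite[Theorem~2.1.5]{Nesterov}. Therefore the flow $P_t$ exists and is unique. It is odd, and it preserves $x_1^\perp$. It is also $1$-Lipschitz, because convexity gives $\ip{y-x}{\Lp y-\Lp x}\ge0$.

\begin{lemma}[Approximate Superposition]\label{lem:super}
For all $x,y,v\in\R^V$,
\begin{equation}\label{eq:three}
2\ip{y-x-v}{\Lp y-\Lp x}\ge-\kappa\,Q(v).
\end{equation}
Consequently, $\|P_t(x+v)-P_tx-v\|^2\le\kappa t\,Q(v)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $z:=x+v$. Expanding the definitions gives the three-point identity
\[
2\ip{y-z}{\Lp y-\Lp x}=\B(z,y)+\B(y,x)-\B(z,x).
\]
By Lemma~\ref{lem:smooth}, the first two terms on the right are non-negative, and $\B(z,x)\le\kappa Q(v)$. This proves~\eqref{eq:three}.

Now let $d_t:=P_t(x+v)-P_tx-v$, so that $d_0=0$. Applying~\eqref{eq:three} to the states at time $t$,
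\[
\frac{d}{dt}\|d_t\|^2=-2\ip{d_t}{\Lp P_t(x+v)-\Lp P_tx}\le\kappa\,Q(v).\qedhere
\]
\end{proof}

\begin{corollary}[Slow Directions Survive]\label{cor:slope}
Fix $x\in\R^V$, $t\ge0$ and $k$, and let $\psi(s):=\ip{x_k}{P_t(x+sx_k)}$. Then for all $s'\ge s$,
\[
\psi(s')-\psi(s)\ge\bigl(1-\sqrt{\kappa t\gamma_k}\bigr)(s'-s).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:super} at the point $x+sx_k$ with $v=(s'-s)x_k$, and take the inner product with $x_k$.
\end{proof}

\subsection{Spectral Properties of Soft Diffusion}

We first treat $\gamma_2$. The start may be any fixed vector plus Gaussian noise. By homogeneity, the result also covers a start that is perturbed by noise of inverse polynomial relative size.

\begin{theorem}[Power Method]\label{th:power}
Fix $y\perp x_1$ and $\delta\in(0,1)$, and let $X_t:=P_t(y+g)$. With probability at least $1-\delta$, for all $t\ge T:=1/(4\kappa\gamma_2)$,
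\[
\Dc(X_t)\le4\kappa\gamma_2\,\ln\Bigl(\frac4\delta\bigl(\|y\|+\sqrt{2n/\delta}\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Almost surely $X_0\ne0$, and then $X_t\ne0$ for all $t$, by uniqueness of solutions. Let $R_t:=Q_p(X_t)/\|X_t\|^2$, so that $R_t\ge\Dc(X_t)$. As for the exact diffusion in~\cite{CTZ}, we have
\[
\frac{d}{dt}\ln\|X_t\|=-R_t,\qquad
\frac{dR_t}{dt}=-\frac{2}{\|X_t\|^4}\Bigl(\|X_t\|^2\|\Lp X_t\|^2-\ip{X_t}{\Lp X_t}^2\Bigr)\le0 .
\]
Hence, for $t\ge T$,
\begin{equation}\label{eq:rate}
\Dc(X_t)\le R_T\le\frac1T\ln\frac{\|X_0\|}{\|X_T\|}.
\end{equation}

By Markov's inequality, $\|X_0\|\le\|y\|+\sqrt{2n/\delta}$ with probability at least $1-\delta/2$.

To bound $\|X_T\|$ from below, condition on the component of $g$ orthogonal to $x_2$. Then $\ip{x_2}{X_T}$ is a function of the standard Gaussian $s=\ip{x_2}{g}$. By Corollary~\ref{cor:slope}, this function has slope at least $1/2$. So the values of $s$ for which $|\ip{x_2}{X_T}|\le\delta/4$ lie in an interval of length $\delta$. Such an interval has probability at most $\delta/\sqrt{2\pi}\le\delta/2$. Substituting both bounds in~\eqref{eq:rate} completes the proof.
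\end{proof}

Taking $y=0$ and $\delta=1/n$, and applying the Cheeger inequality, gives the first statement of Theorem~\ref{th:main}.

For the higher values, we need to know that a random vector spread over many directions has large energy.

\begin{lemma}[Energy of Spread Vectors]\label{lem:spread}
Let $X$ be a random vector in $x_1^\perp$ with $\Sigma:=\E XX^{\mathsf T}\preceq\I$. Then for $2\le k\le n$,
\[
\E Q(X)\ge\frac{\gamma_k}{8\ln r}\bigl(\E\|X\|^2-(k-2)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\spn\{\Sigma^{1/2}x_i:2\le i<k\}$. Define $G:=\Sigma^{1/2}(\I-\Pi)\xi$, where $\xi$ is a standard Gaussian vector in $\R^V$.

By construction, $G\perp x_i$ for $2\le i<k$. Also $G\perp x_1$, because $\Sigma x_1=0$. Hence $Q(G)\ge\gamma_k\|G\|^2$. The covariance of $G$ is $\Sigma-\Sigma^{1/2}\Pi\Sigma^{1/2}$. Since $\Sigma\preceq\I$ and $\Pi$ has rank at most $k-2$,
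\[
\E\|G\|^2=\tr\Sigma-\tr(\Pi\Sigma)\ge\E\|X\|^2-(k-2).
\]

The covariance of $G$ is at most $\Sigma$. So for $u,v\in e$, the variance of $(\W^{-1/2}G)_u-(\W^{-1/2}G)_v$ is at most $\E\,\Delta_e(\W^{-1/2}X)^2$. Applying~\eqref{eq:max} in each edge gives $\E Q(G)\le8\ln r\cdot\E Q(X)$. Combining the three inequalities proves the lemma.
\end{proof}

\begin{theorem}[Heat Trace]\label{th:trace}
Let $\Theta(t):=\E\|P_tg\|^2$. For all $t\ge0$ and $2\le k\le n$,
\[
\sum_{i=2}^n\bigl(1-\sqrt{\kappa t\gamma_i}\bigr)_+^2\le\Theta(t)\le k-2+(n-k+1)\exp\Bigl(-\frac{t\gamma_k}{4\ln r}\Bigr).
\]
Moreover, $\Var\|P_tg\|^2\le4\Theta(t)$.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Fix $i\ge2$, and condition on the component of $g$ orthogonal to $x_i$. Then $\ip{x_i}{P_tg}=\psi(s)$, where $s$ is a standard Gaussian and $\psi$ is as in Corollary~\ref{cor:slope}. If $s'$ is an independent copy of $s$, then
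\[
\E\psi(s)^2\ge\tfrac12\E\bigl(\psi(s)-\psi(s')\bigr)^2\ge\bigl(1-\sqrt{\kappa t\gamma_i}\bigr)_+^2 .
\]
Now sum over the orthonormal vectors $x_2,\dots,x_n$.

\textbf{Upper bound.} Let $u$ be a unit vector. The function $g\mapsto\ip{u}{P_tg}$ is odd and $1$-Lipschitz. So it has mean zero, and the Poincar\'e inequality gives $\E\ip{u}{P_tg}^2\le1$. Thus Lemma~\ref{lem:spread} applies to $P_tg$, and
\[
\Theta'(t)=-2\,\E Q_p(P_tg)\le-2\,\E Q(P_tg)\le-\frac{\gamma_k}{4\ln r}\bigl(\Theta(t)-(k-2)\bigr).
\]
Differentiation under the expectation is justified by $Q_p(P_tg)\le8\|g\|^2$. Since $\Theta(0)=n-1$, integration gives the bound.

\textbf{Variance.} The gradient of $g\mapsto\|P_tg\|^2$ has norm at most $2\|P_tg\|$ almost everywhere. Apply the Poincar\'e inequality once more.
\end{proof}

\begin{corollary}[Counting Small Values]
For all $t>0$,
\[
\frac14\,N\Bigl(\frac1{4\kappa t}\Bigr)\le\Theta(t)\le N\Bigl(\frac{8\ln r\,\ln n}{t}\Bigr)+\frac1n .
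\]
\end{corollary}

\begin{proof}
Each $i\ge2$ with $\gamma_i\le1/(4\kappa t)$ contributes at least $1/4$ to the lower bound. For the upper bound, take $k=N(8\ln r\ln n/t)+2$. If this exceeds $n$, use $\Theta(t)\le n-1$ instead.
\end{proof}

\noindent\textbf{Remark.} By the variance bound, the squared norm of a single trajectory is within a factor $2$ of $\Theta(t)$ with probability at least $1-16/\Theta(t)$.

\section{Stochastic Diffusion Process}\label{sec:stoch}

\noindent\textbf{Randomness Model.}
We now analyze~\eqref{eq:sde}. For $L=x_1^\perp$, it is the stochastic process of~\cite{CTZ}, projected away from the equilibrium direction, with two changes. The Laplacian is the soft one, and the variance rate of the noise decays as $16e^{-2\lambda t}$.

Put $Y_t:=e^{\lambda t}X_t/\sqrt8$, which has the same discrepancy ratio as $X_t$. Since $\Lp$ is homogeneous, It\={o}'s formula gives
\begin{equation}\label{eq:langevin}
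dY_t=-\nabla U(Y_t)\,dt+\sqrt2\,dB_t,\qquad U(y):=\tfrac12\bigl(Q_p(y)-\lambda\|y\|^2\bigr).
\end{equation}
In this section, gradients and integrals are taken in $L$.

\medskip\noindent\textbf{Escape from Bad Vectors.}
We must show that $Y_t$ is unlikely to lie in the cone
\[
A:=\{y\in L:Q(y)\ge2\lambda\|y\|^2\}.
\]
The process is reversible with respect to $e^{-U}dy$, and $A$ has finite mass under this measure. We show that $U$ has no well that could trap the process. The reason is that at every point, $U$ curves downward on average along the span of the first few procedural minimizers.

\begin{lemma}[No Traps]\label{lem:hardy}
Let $\mu:=(k-j+1)\lambda-\kappa\sum_{i\le k}\gamma_i$. For every smooth, compactly supported function $\psi$ on $L$,
\[
\int\|\nabla\psi\|^2e^{-U}\ge\mu\int\psi^2e^{-U}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, for all $x,v\in\R^V$,
\[
0\le Q_p(x+v)+Q_p(x-v)-2Q_p(x)\le2\kappa Q(v).
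\]
These inequalities are preserved when $Q_p$ is convolved with a smooth, compactly supported probability density on $\R^V$. Let $F$ be such a convolution. At every point, the Hessian $\mathsf H$ of $F/2$ is then positive semidefinite, and satisfies $v^{\mathsf T}\mathsf Hv\le\kappa Q(v)$.

Let $M:=L\cap\spn\{x_1,\dots,x_k\}$, so that $\dim M\ge k-j+1$. Write $\nabla_M$ for the gradient along $M$, and $\nabla_M^2$ for the sum of the second derivatives along an orthonormal basis of $M$. As $\mathsf H\succeq0$, its trace on $M$ is at most its trace on $\spn\{x_1,\dots,x_k\}$. The latter is at most $\kappa\sum_{i\le k}\gamma_i$. Hence $\widetilde U(y):=\frac12(F(y)-\lambda\|y\|^2)$ satisfies $\nabla_M^2\widetilde U\le-\mu$ everywhere.

Integrating by parts,
\begin{align*}
\mu\int\psi^2e^{-\widetilde U}
&\le-\int\psi^2e^{-\widetilde U}\,\nabla_M^2\widetilde U\\
&=\int\Bigl(2\psi\ip{\nabla_M\psi}{\nabla_M\widetilde U}-\psi^2\|\nabla_M\widetilde U\|^2\Bigr)e^{-\widetilde U}
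\le\int\|\nabla\psi\|^2e^{-\widetilde U}.
\end{align*}
Now shrink the support of the density to the origin. Then $\widetilde U\to U$ uniformly on the support of $\psi$, and the lemma follows.
\end{proof}

We use the following standard fact~\cite{BGL,FOT}. Suppose that $\nabla U$ is Lipschitz and $\Omega$ is an open ball. Let $T_t^\Omega$ be the transition operators of~\eqref{eq:langevin}, killed on leaving $\Omega$. They form the self-adjoint semigroup on $L^2(\Omega,e^{-U})$ associated with the closure of the form $\int\|\nabla\psi\|^2e^{-U}$ on $C_c^\infty(\Omega)$. By Lemma~\ref{lem:hardy} and the spectral theorem, $\|T_t^\Omega\|\le e^{-\mu t}$.

\begin{lemma}[Escape Rate]\label{lem:escape}
For $0<\lambda\le1$ and $t\ge0$, we have $\Pr[Y_t\in A]\le(8/\lambda)^{n/4}e^{-\mu t}$.
\end{lemma}

\begin{proof}
Let $d:=\dim L$. The density of $Y_0$ is $\rho(y)=(4/\pi)^{d/2}e^{-4\|y\|^2}$. The probability that the process stays in $\Omega$ up to time $t$ and ends in $A$ equals
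\[
\int_\Omega(\rho e^U)\,(T_t^\Omega\mathbf 1_A)\,e^{-U}\le e^{-\mu t}\Bigl(\int\rho^2e^U\Bigr)^{1/2}\Bigl(\int_Ae^{-U}\Bigr)^{1/2}.
\]
The drift is Lipschitz, so the process does not explode. Letting $\Omega$ increase to $L$ gives the same bound for $\Pr[Y_t\in A]$.

Since $Q_p(y)\le8\|y\|^2$, we have $U(y)\le4\|y\|^2$. Hence $\int\rho^2e^U\le(4/\pi)^{d/2}$. On $A$ we have $U(y)\ge\lambda\|y\|^2/2$. Hence $\int_Ae^{-U}\le(2\pi/\lambda)^{d/2}$. The product of the two square roots is at most $(8/\lambda)^{d/4}$, and $d\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stoch}]
The assumption on $\lambda$ gives $\kappa\sum_{i\le k}\gamma_i\le\kappa k\gamma_k\le(k-j+1)\lambda/2$. So $\mu\ge(k-j+1)\lambda/2$, and the assumption on $t$ gives $\mu t\ge\frac n2\ln(8/\lambda)$. By Lemma~\ref{lem:escape}, $\Pr[Y_t\in A]\le(\lambda/8)^{n/4}$. Finally, $Y_t\notin A$ means that $X_t\ne0$ and $\Dc(X_t)<2\lambda$.
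\end{proof}

\noindent\textbf{Remark.} For $L=x_1^\perp$, optimizing over $k$ in Lemma~\ref{lem:escape} gives the rate $\sum_{i\ge2}(\lambda-\kappa\gamma_i)_+$. So every small value $\gamma_i$ contributes to the rate of escape.

\appendix

\section{Discretizing the Processes}\label{sec:discrete}

We count real arithmetic operations, including roots and Gaussian samples. One evaluation of $\Lp$ takes $O(p\cdot\mathrm{size}(H))$ operations. Indeed, $p$ is an even integer. So the binomial theorem expresses $\Delta_{e,p}(f)^p$ and each sum $\sum_{v\in e}(f_u-f_v)^{p-1}$ through the power sums $\sum_{v\in e}f_v^i$ with $i\le p$.

\begin{lemma}[Implicit Steps]\label{lem:implicit}
The third statement of Theorem~\ref{th:main} holds.
\end{lemma}

\begin{proof}
Put $J:=\lceil\ln(40000n)\rceil$ and $h:=1/(4\kappa\lambda J)$. Let
\[
\mathsf Rx:=\operatorname*{argmin}_y\ \bigl\{\|y-x\|^2+hQ_p(y)\bigr\},\qquad\text{so that}\qquad x=\mathsf Rx+h\Lp\mathsf Rx .
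\]
The map $\mathsf R$ is odd and $1$-Lipschitz, and it preserves $x_1^\perp$. Expanding the square gives
\begin{equation}\label{eq:step}
\|x\|^2\ge\|\mathsf Rx\|^2+2hQ(\mathsf Rx).
\end{equation}
The algorithm computes $X^{(i)}:=\mathsf R^ig$ for $i\le J$. We first assume that the steps are exact.

\textbf{Superposition.} Let $d_i:=\mathsf R^i(x+v)-\mathsf R^ix-v$. Then
\[
d_{i-1}=d_i+h\bigl(\Lp\mathsf R^i(x+v)-\Lp\mathsf R^ix\bigr),
\]
so~\eqref{eq:three} gives $\|d_{i-1}\|^2\ge\|d_i\|^2-h\kappa Q(v)$. Hence Lemma~\ref{lem:super} and Corollary~\ref{cor:slope} hold for $\mathsf R^J$, with $t=Jh=1/(4\kappa\lambda)$.

\textbf{Finding a vector.} Suppose that $\gamma_2\le\lambda$. As in Theorem~\ref{th:power}, we have $\|X^{(J)}\|\ge1/20$ with probability at least $1-0.2/\sqrt{2\pi}\ge0.92$. Also, $\|g\|^2\le100n$ with probability at least $0.99$. When both hold, some $i\le J$ satisfies
\[
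\|X^{(i-1)}\|^2/\|X^{(i)}\|^2\le(40000n)^{1/J}<3 .
\]
By~\eqref{eq:step}, $\Dc(X^{(i)})\le1/h=4\kappa\lambda J$. We output the iterate with the smallest discrepancy ratio.

\textbf{Counting.} Put $\theta_i:=\E\|X^{(i)}\|^2$ and $\Lambda:=8\ln r/h=O(\lambda\log^2r\log n)$. The proof of Theorem~\ref{th:trace} shows that $\theta_J\ge N(\lambda)/4$, that $\Var\|X^{(J)}\|^2\le4\theta_J$, and that Lemma~\ref{lem:spread} applies to every $X^{(i)}$.

Suppose that $\theta_i>N(\Lambda)$. Then $k:=N(\Lambda)+2$ is at most $n$, and $\gamma_k>\Lambda$. By~\eqref{eq:step} and Lemma~\ref{lem:spread},
\[
\theta_{i-1}-N(\Lambda)\ge3\bigl(\theta_i-N(\Lambda)\bigr).
\]
Therefore $\theta_J\le N(\Lambda)+3^{-J}n\le N(\Lambda)+0.01$.

Let $\widehat\theta$ be the average of $\|X^{(J)}\|^2$ over $2000$ independent runs. We have $(\theta_J/2+0.01)^2\ge\theta_J/50$. So by Chebyshev's inequality, $|\widehat\theta-\theta_J|\le\theta_J/2+0.01$ with probability at least $0.9$. In that case,
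\[
N(\lambda)-0.08\le8\widehat\theta\le12N(\Lambda)+0.2 .
\]
We output the integer nearest to $8\widehat\theta$.

\textbf{Running time.} The objective that defines $\mathsf R$ is strongly convex, with condition number at most $1+2\kappa h\le1+1/\lambda$. Nesterov's accelerated method~\cite{Nesterov}, started at $0$, stays in $x_1^\perp$. It computes $\mathsf Rx$ within $\varepsilon\|x\|$ using $O(\lambda^{-1/2}\log(4/(\lambda\varepsilon)))$ evaluations of $\Lp$.

Since $\mathsf R$ is $1$-Lipschitz, every iterate then has error $O(J\varepsilon\|g\|)$, provided that $J\varepsilon\le1$. With probability at least $0.99$, all the starting vectors have norm $O(\sqrt n)$. Take $\varepsilon=c\sqrt\lambda/(nJ)$ for a small absolute constant $c$. Then $8\widehat\theta$ changes by at most $0.1$. The bound on $\Dc(X^{(i)})$ changes by at most a constant factor, because $\sqrt Q$ is $\sqrt2$-Lipschitz and $\|X^{(i)}\|\ge\|X^{(J)}\|\ge1/20$.
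\end{proof}

For the stochastic process, we use the usual comparison with the Euler scheme through Girsanov's theorem, as in~\cite{Dalalyan}. We stop the scheme as soon as it succeeds.

\begin{lemma}[Simulating the Stochastic Process]\label{lem:euler}
Let $\lambda$ and $t$ be as in Theorem~\ref{th:stoch}. Using $O(\kappa^2nt^2)$ evaluations of $\Pi_L\Lp$, one finds a non-zero $y\in L$ with $\Dc(y)<2\lambda$, with probability at least $0.9-(\lambda/8)^{n/4}$.
\end{lemma}

\begin{proof}
We have $t\ge1$. The map $\nabla U$ vanishes at $0$ and is $\beta$-Lipschitz, where $\beta:=2\kappa+1$. Put $m:=\lceil100\beta^2nt^2\rceil$ and $h:=t/m$. Starting from $Z_0=Y_0$, iterate
\[
Z_{i+1}:=Z_i-h\nabla U(Z_i)+\sqrt{2h}\,\xi_i,
\]
where the $\xi_i$ are independent standard Gaussian vectors in $L$. Stop at the first index $\tau$ with $Z_\tau\notin A$.

On $A$ we have $\ip{y}{\nabla U(y)}=Q_p(y)-\lambda\|y\|^2\ge0$. So $a_i:=\E[\|Z_i\|^2\mathbf 1_{\tau\ge i}]$ satisfies $a_{i+1}\le(1+h^2\beta^2)a_i+2hn$. As $a_0\le n/8$ and $mh^2\beta^2\le0.01$, it follows that $a_i\le3nt$ for $i\le m$.

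Interpolate the scheme in continuous time, keeping the drift fixed during each step. After step $\tau$, let it follow~\eqref{eq:langevin}. By Girsanov's theorem, the relative entropy of this process on $[0,t]$ with respect to $Y$ is one quarter of the expected integral of the squared difference of the drifts. This is at most
\[
\tfrac14\,t\beta^2\bigl(3nt\,h^2\beta^2+2hn\bigr)\le0.01 .
\]
By Pinsker's inequality, the total variation distance is at most $0.1$. If $\tau>m$, then the interpolated process lies in $A$ at time $t$. Hence $\Pr[\tau>m]\le\Pr[Y_t\in A]+0.1$.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples concern the exact diffusion, and we describe them in terms of $f$. The exact diffusion is the subgradient flow of $Q/2$. From each start it has a unique locally Lipschitz solution~\cite{IMTY,ACDOT}. This solution is characterized by the rule that, at almost every time, each edge $e$ moves measure at total rate $w_e\Delta_e(f)$ from its nodes of largest value to its nodes of smallest value. The discrepancy ratio of a state is computed after subtracting its weighted mean.

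\begin{example}[Every single-node start fails]\label{ex:seed}
For every even $n\ge4$, there is a hypergraph with $\gamma_2\le4/n$ and $\phi_H\le2/n$ that has the following property. If all measure starts at any one node, then at all times the discrepancy ratio is at least $1$, and the only threshold cut has expansion $1$.
\end{example}

\begin{proof}
Split $V$ into two sets $S$ and $S'$ of size $m=n/2$. Join every pair inside $S$, and every pair inside $S'$, by an edge of weight $1/m$. Add the hyperedge $V$ with weight $1$. Every node has weight $\omega=2-1/m$. Only the hyperedge $V$ crosses the cut $(S,S')$. So $\phi_H\le1/(m\omega)\le2/n$, and $\gamma_2\le4/n$.

By symmetry, suppose that the start is $v\in S$. Consider a state $f=\alpha\mathbf 1_v+\beta\vec1$ with $\alpha>0$. The ordinary edges move measure from $v$ to each other node of $S$ at rate $\alpha/m$. The hyperedge $V$ must move measure out of $v$ at total rate $\alpha$. It may do so by giving each node of $S'$ the rate $\alpha/m$.

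With this choice, all nodes other than $v$ rise at the same rate. So the state keeps its form, with $\frac{d\alpha}{dt}=-(2/\omega)\alpha$. By uniqueness, this is the exact diffusion. The state minus its mean is an eigenvector with eigenvalue $2/\omega\ge1$. Its only threshold cut separates $v$ from the rest, and $\phi(\{v\})=1$.
\end{proof}

\begin{example}[Gaussian start fails at rank 3]\label{ex:gauss}
For all large $n$, there is a hypergraph of rank $3$ with $\gamma_2=O(1/n)$ that has the following property. With probability at least $0.99$, the exact diffusion started from $g$ has discrepancy ratio at least $1/2$ at all times.
\end{example}

\begin{proof}
Let $m:=n-2\ge1000$ and $K:=m^2/1000$. The nodes are $a,b,c_1,\dots,c_m$. For each $i$, there is an edge $e_i=\{a,b,c_i\}$ of weight $1$. Singleton edges at $a$ and $b$ raise their weights to $w_a=w_b=K$. The vector with $f_a=1$, $f_b=-1$ and all other entries $0$ shows that $\gamma_2\le2m/K=2000/m$.

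Define
\[
\delta(t):=|f_a-f_b|,\qquad F(t):=\sum_{i=1}^m\Delta_{e_i}(f).
\]

\textbf{The start.} Adding a constant to $f$ does not affect the flow. So we may take the initial values $f_u$ to be independent, with law $\mathcal N(0,1/w_u)$. Then $\delta(0)\le3\sqrt{2/K}$ with probability at least $0.997$. Also, $F(0)\ge\sum_i|f_{c_i}|-m|f_a|\ge m/2$ with probability $1-o(1)$. Assume that both events hold.

\textbf{The total flow decays at a bounded rate.} The value at $c_i$ changes at rate at most $\Delta_{e_i}$. The values at $a$ and $b$ change at rate at most $F/K$. Hence $|F'|\le(1+2m/K)F\le3F$ almost everywhere, and $F(t)\ge\frac m2e^{-3t}$.

\textbf{The slow component vanishes.} Suppose that $\delta>0$, say $f_a>f_b$. Then $a$ gains no measure and $b$ loses none. If $f_{c_i}>f_b$, then $b$ is the only minimum of $e_i$, and it receives the whole flow of $e_i$. Otherwise, $a$ is the only maximum of $e_i$, and it supplies the whole flow. Thus $\delta'\le-F/K$ at almost every time with $\delta>0$. In particular, $\delta$ is non-increasing. Since
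\[
K\delta(0)\le3\sqrt{2K}<0.14\,m<\frac m6\bigl(1-e^{-3}\bigr)\le\int_0^1F(t)\,dt,
\]
we have $\delta(t)=0$ for all $t\ge1$.

\textbf{The discrepancy ratio.} The weighted mean minimizes $\sum_uw_u(f_u-c)^2$ over $c$. Taking $c=f_a$ shows that the denominator of the discrepancy ratio is at most $K\delta^2+Q$, where $Q=\sum_i\Delta_{e_i}^2\ge F^2/m>0$. For $t\ge1$, the ratio is therefore at least $1$. For $t\le1$, we have $K\delta^2\le18$ and $Q\ge e^{-6}m/4$. So the ratio is at least $1/2$ once $m$ is large.
\end{proof}

\end{document}
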